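\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\DD}{{\mathcal D}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\ca{{\mathfrak a}}
\def\cb{{\mathfrak b}}
\def\sa{{\sigma_{\mathfrak a}}}
\def\sigb{{\sigma_{\mathfrak b}}}
\def\sai{{\sigma_{\mathfrak a}^{-1}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\SL{\operatorname{SL}}
\def\av{\operatorname{av}}
\def\const{\mathrm{const}}
\newcommand{\per}[1]{\langle #1,f\rangle}
\newcommand{\ms}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{main-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
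\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{A short proof of the transformation laws and the rationality of higher-order modular Dedekind symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Jorgenson, O'Sullivan and Smajlovi\'c attached a modular Dedekind symbol $S$ and a higher-order symbol $S^*$ to a Fuchsian group. They found the transformation laws of both, and proved that $S^*$ is rational for the groups $\G_0(N)$ of genus one. We give a shorter proof of these theorems from classical facts. One induction yields a closed formula for the higher-order Kronecker limit function, and the laws follow by substitution. In genus one, a comparison with the Weierstrass sigma function shows that $S^*-S$ is an integer multiple of $V/(8\pi)$, where $V$ is the covolume. An eta quotient then gives rationality. The argument also settles the case of $\G_0(37)^+$, which they left open.
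\end{abstract}

\section{Introduction}

\subsection{From Kronecker's limit formula to Dedekind symbols}

Let $z=x+iy$ range over the upper half plane $\HH$. Kronecker's limit formula links the Eisenstein series $E(z,s)$ of $\SL(2,\Z)$ to the Dedekind eta function: as $s\to1$,
$$
\frac{\pi}{3}E(z,s)=\frac1{s-1}+\const-\log\bigl(y|\eta(z)|^4\bigr)+O(s-1).
$$
For $\g=\ms abcd$ put $j(\g,z):=cz+d$, and let $\log j(\g,z)$ be the principal value. The invariance of $E(z,s)$ forces
$$
\log\eta(\g z)=\log\eta(z)+\tfrac12\log j(\g,z)+\pi iS(\g)
$$
with $S(\g)$ real, and Dedekind showed that $12S(\g)\in\Z$. Goldstein \cite{Gn} carried the construction over to Fuchsian groups. Jorgenson, O'Sullivan and Smajlovi\'c \cite{JOS} carried it further, to Goldfeld's Eisenstein series twisted by modular symbols \cite{Go}. Our aim is a simpler proof of the main results of \cite{JOS}.

\subsection{Higher-order Eisenstein series and their symbols}\label{defs}

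Let $\G\subset\SL(2,\R)$ be a Fuchsian group with cusps and of finite covolume $V$. We regard a cusp $\ca$ as a point of $\R\cup\{\infty\}$, with stabilizer $\G_\ca$. A scaling matrix $\sa\in\SL(2,\R)$ sends $\infty$ to $\ca$ and makes $\sai\G_\ca\sa$ act as the group of integer translations. We put $\delta_{\ca\cb}=1$ if $\ca$ and $\cb$ are $\G$-equivalent, and $\delta_{\ca\cb}=0$ otherwise.

For the higher-order objects, fix a nonzero holomorphic cusp form $f$ of weight $2$, with Petersson norm given by $\|f\|^2=\int_{\G\backslash\HH}|f|^2\,dx\,dy$. Set
$$
F_\ca(z):=2\pi i\int_\ca^zf(w)\,dw,\qquad
\per\g:=2\pi i\int_z^{\g z}f(w)\,dw,\qquad
V_f:=\frac{V}{16\pi^2\|f\|^2},\qquad
A_m:=\frac{m!^2}{V\,V_f^m}.
$$
The period $\per\g$ does not depend on $z$, and we use the same notation for any holomorphic form of weight $2$. For $m,n\ge0$ and $\Re s>1$ let
$$
E^{m,n}_\ca(z,s):=\sum_{\g\in\G_\ca\backslash\G}\per\g^m\,\overline{\per\g}^{\,n}\,\Im(\sai\g z)^s,
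$$
so that $E_\ca:=E_\ca^{0,0}$ is the usual Eisenstein series. These series continue past $s=1$, where
\begin{gather}
\frac1{A_m}E^{m,m}_\ca(z,s)=\frac1{(s-1)^{m+1}}+\frac{B^{(m)}_\ca(z)}{(s-1)^m}+O\bigl((s-1)^{1-m}\bigr),\label{laurent}\\
B^{(m)}_\ca(z)=-\log y+2\Re H^{(m)}_\ca(z)+\const.\label{BH}
\end{gather}
Here $H_\ca^{(m)}$ is holomorphic on $\HH$, and \eqref{BH} determines it up to an additive constant. One function $H^*_\ca$ serves for all $m\ge1$. The \emph{modular Dedekind symbol} $S_\ca$ and the \emph{higher-order modular Dedekind symbol} $S^*_\ca$ are the maps $\G\to\R$ given by\footnote{Formula \eqref{Sstar} is the definition used in the proofs of \cite{JOS}; see Proposition 4.4 and Definitions 4.5 there. Its restatement there as a law for $\log\eta^*_\ca=-H^*_\ca/2+V_f|F_\ca|^2/4$ needs the extra term $-\frac i2V_f\Im(F_\ca(z)\overline{\per\g})$. We follow the numbering of the arXiv version.}
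\begin{align}
2\pi iS_\ca(\g)&=H^{(0)}_\ca(z)-H^{(0)}_\ca(\g z)-\log j(\g,z),\label{S}\\
2\pi iS^*_\ca(\g)&=H^*_\ca(z)-H^*_\ca(\g z)-\log j(\g,z)+V_f\,\overline{\per\g}\bigl(F_\ca(z)+\tfrac12\per\g\bigr).\label{Sstar}
\end{align}
Apart from the classical theory of $E_\ca$, we assume none of these assertions. They are proved in sections \ref{limit} and \ref{laws}.

\subsection{Main results}

The transformation laws involve the phase factor and Hecke's Eisenstein series of weight $2$:
\begin{align*}
\omega(\g,\tau)&:=\frac1{2\pi i}\bigl(\log j(\g,\tau z)+\log j(\tau,z)-\log j(\g\tau,z)\bigr)\in\Z,\\
E_{\ca,2}(z)&:=\lim_{s\to0^+}\sum_{\g\in\G_\ca\backslash\G}j(\sai\g,z)^{-2}\Im(\sai\g z)^s.
\end{align*}
The next two statements contain the four main theorems of \cite{JOS}.

\begin{main-theorem}[{\cite[Theorems 1 and 2]{JOS}}]\label{T1}
Let $\ca,\cb$ be cusps of $\G$ and let $\g,\tau\in\G$.
\begin{enumerate}
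\item On products, the symbols satisfy
\begin{align*}
S_\ca(\g\tau)&=S_\ca(\g)+S_\ca(\tau)+\omega(\g,\tau),\\
S^*_\ca(\g\tau)&=S^*_\ca(\g)+S^*_\ca(\tau)+\omega(\g,\tau)+\frac{V_f}{2\pi}\Im\bigl(\per\g\overline{\per\tau}\bigr).
\end{align*}
\item Under a change of cusp, they satisfy
\begin{align*}
S_\ca(\g)&=S_\cb(\g)+\frac{V}{8\pi^2i}\langle\g,E_{\ca,2}-E_{\cb,2}\rangle,\\
S^*_\ca(\g)&=S^*_\cb(\g)-\frac{V_f}{\pi}\Im\bigl(\overline{F_\ca(\cb)}\per\g\bigr).
\end{align*}
\end{enumerate}
\end{main-theorem}

By the last formula, $S^*_\ca$ depends on the point $\ca$ and not only on its class. All our arguments apply to every representative.

\begin{main-theorem}[{\cite[Theorems 4 and 5]{JOS}}]\label{T2}
Let $\G=\G_0(N)$ have genus one, that is, let
$$N\in\{11,14,15,17,19,20,21,24,27,32,36,49\}.$$
If $\ca$ is equivalent to $1/v$ for a positive divisor $v$ of $N$ with $(v,N/v)=1$, then $S^*_\ca$ takes rational values. For $N=11$, both $S^*_\infty$ and $S^*_0$ take values in $\frac1{10}\Z$.
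\end{main-theorem}

We deduce Theorem \ref{T2} from the following result, which appears to be new. It needs no arithmetic hypothesis.

\begin{main-theorem}\label{T3}
Suppose that $\G\backslash\HH$ has genus one. For every cusp $\ca$ and every $\g\in\G$, the number
$$
\frac{8\pi}{V}\bigl(S_\ca(\g)-S^*_\ca(\g)\bigr)
$$
is an integer. It is even exactly when $\per\g$ is twice a period of $f$.
\end{main-theorem}

\subsection{A comparison with earlier arguments}

In \cite{JOS}, the limit formula rests on the continuation and the Fourier coefficient bounds of \cite{JO}, and on leading terms from \cite{PR1}, which are recombined through binomial identities. The change of cusp uses Zagier's formula for the Petersson norm. Rationality is proved by reducing to two hyperbolic generators and showing that a linear system for their symbols has full rank. That step uses the reflection $z\mapsto-\bar z$, the Fricke involution, the fact that the Fricke quotients have genus zero, and Manin's formula for $L(1,f)$. The sequel \cite{BJOS} quotes these theorems, and we know of no other proof of them.

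None of these ingredients is used here. Theorem \ref{T1} is read off from the formula
$$B^{(m)}_\ca=G+V_f|F_\ca|^2+\const\qquad(m\ge1),$$
where $G$ is $\G$-invariant and depends on neither $m$ nor $\ca$. Theorem \ref{T3} follows from this formula because a square-integrable invariant harmonic function is constant.

Several of our tools are borrowed. The series $Q^{m,n}$ below, and the invariance of $B_\ca^{(m)}-V_f|F_\ca|^2$, are in \cite{JOS}. Induction with the resolvent, with Stokes' theorem removing the first-order terms, is the method of Petridis and Risager \cite{PR1,PR2}. For $m=1$ the formula above is essentially \cite[Theorem E]{PR1}. We keep $f$ and $\bar f$ separate, so that pole orders are governed by $\min(m,n)$; Matthes and Risager \cite{MR} prove bounds of this kind for series formed with iterated integrals. The eta quotients we use are powers of the Kronecker limit functions found by Vassileva \cite{Va} (see \cite[Section 3.3]{JOS}) and by Jorgenson, Smajlovi\'c and Then \cite{JST}.

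\subsection{Outline}

Section \ref{prelim} recalls the spectral theory we need. The limit formula is proved in section \ref{limit} and Theorem \ref{T1} in section \ref{laws}. Theorems \ref{T3} and \ref{T2} are proved in section \ref{rat}, and section \ref{examples} gives two examples.

\section{Preliminaries}\label{prelim}

Write $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$ and $\Delta=-4y^2\partial\bar\partial$, so that $\Delta\log y=1$. Let $L^2$ be the space of $\G$-invariant functions that are square-integrable on $\G\backslash\HH$ for $dx\,dy/y^2$, and let $\av(u)$ be the mean value of $u\in L^2$. We often use that a holomorphic function with constant real part is constant.

\subsection{The Laplacian and the classical Eisenstein series}

The facts in this subsection are standard; see \cite[Chapters 3, 4, 6, 7]{Iw} and \cite{Ro}.

Let $\DD$ be the space of $u\in L^2$ with $\Delta u\in L^2$ in the sense of distributions, with the graph norm. Smooth functions of compact support modulo $\G$ are dense in $\DD$. By the interior elliptic estimate, the elements of $\DD$ are continuous and evaluation at a point is bounded on $\DD$. The operator $\Delta$ is self-adjoint and non-negative on $\DD$, and $0$ is an isolated point of its spectrum. Its kernel consists of the constants, that is,
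\begin{equation}\label{liouville}
\text{every harmonic function in $L^2$ is constant.}
\end{equation}

Fix a small $\epsilon>0$ and let $U$ be the half plane $\Re s>1-\epsilon$. For $s\in U\setminus\{1\}$ and $w\in L^2$, it follows that the unique solution $u\in\DD$ of $(\Delta+s(s-1))u=w$ is
\begin{equation}\label{resolvent}
u=\frac{\av(w)}{s(s-1)}+R(s)w.
\end{equation}
Here $R(s):L^2\to\DD$ is the resolvent on functions of mean zero, extended by zero on constants. It is holomorphic on all of $U$, and $\Delta R(1)w=w-\av(w)$.

For $\epsilon$ small enough, $E_\ca(z,s)$ continues holomorphically to $U$, apart from a simple pole at $s=1$ with residue $1/V=A_0$. It satisfies $\Delta E_\ca=s(1-s)E_\ca$, and its Fourier expansion gives
\begin{equation}\label{fourier}
E_\ca(\sigb z,s)=\delta_{\ca\cb}y^s+\phi_{\ca\cb}(s)y^{1-s}+O(e^{-y})\qquad(y\to\infty).
\end{equation}
The bound is locally uniform in $s\ne1$, and holds also for the first derivatives of the error term. Taking Laurent coefficients at $s=1$, we see that $B^{(0)}_\ca$ is real and $\G$-invariant, with
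\begin{equation}\label{B0}
\Delta B^{(0)}_\ca=-1,\qquad B^{(0)}_\ca(\sigb z)=\delta_{\ca\cb}Vy-\log y+O(1)\quad(y\to\infty).
\end{equation}
Thus $B^{(0)}_\ca+\log y$ is harmonic on $\HH$, which gives \eqref{BH} for $m=0$.

\subsection{Three operators}

Put $F':=F'_\ca=2\pi if$. The following operators preserve $\G$-invariance and do not depend on $\ca$:
$$
T_0u:=4y^2|F'|^2u,\qquad T_1u:=4y^2F'\,\bar\partial u,\qquad T_2u:=4y^2\overline{F'}\,\partial u.
$$
Note that $T_1$ and $T_2$ annihilate constants, and that $\av(T_01)=1/V_f$.

\begin{lemma}\label{ops}
Each $T_i$ is bounded from $\DD$ to $L^2$, and $T_i\bigl(E_\ca(\cdot,s)-A_0/(s-1)\bigr)$ is a holomorphic $L^2$-valued function on $U$. If $u\in\DD$ or $u=E_\ca(\cdot,s)$, then $\av(T_1u)=\av(T_2u)=0$.
\end{lemma}

\begin{proof}
Let $u$ be smooth with compact support modulo $\G$. Integration by parts gives $\av(|2y\partial u|^2)=\av(|2y\bar\partial u|^2)=\av(\bar u\Delta u)$. Since $y|f|$ is bounded, so are the $T_i$. The means of $T_1u$ and $T_2u$ are multiples of the integrals of $d(uf\,dz)$ and $d(u\bar f\,d\bar z)$ over $\G\backslash\HH$, and these vanish by Stokes' theorem. Both statements extend to $\DD$ by density. For $E_\ca$, the exponential decay of $f$ at the cusps outweighs the polynomial growth in \eqref{fourier}. This gives the holomorphy in $L^2$, and makes the boundary terms in Stokes' theorem tend to zero.
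\end{proof}

\section{A closed formula for the higher-order limit function}\label{limit}

Fix $\ca$ and write $F=F_\ca$. For $\Re s>1$ consider the $\G$-invariant series
$$
Q^{m,n}(z,s):=\sum_{\g\in\G_\ca\backslash\G}F(\g z)^m\,\overline{F(\g z)}^{\,n}\,\Im(\sai\g z)^s,
$$
with the convention that $Q^{m,n}=0$ if an index is negative. Thus $Q^{0,0}=E_\ca$.

The function $F(\sa z)$ is $O(e^{-2\pi y})$ for $y\ge1$. Its derivative is $O(1/y)$, so it is $O(1+|\log y|)$ for $y\le1$. If $m+n\ge1$ and $1<t<\Re s$, the general term of $Q^{m,n}$ is therefore $O\bigl(\min(1,\Im(\sai\g z)^t)\bigr)$. Compare with $E_\ca(z,t)$ and use \eqref{fourier}, noting that the one unbounded term $y^t$ has been replaced by $1$. This shows that the series converges absolutely and locally uniformly, and that its sum is bounded in $z$.

Since $\per\g=F(\g z)-F(z)$, we have
\begin{equation}\label{EQ}
E^{m,n}_\ca=\sum_{i=0}^m\sum_{j=0}^n\binom mi\binom nj(-F)^{m-i}(-\overline F)^{n-j}\,Q^{i,j}.
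\end{equation}

\begin{prop}\label{poles}
For $m+n\ge1$, the map $s\mapsto Q^{m,n}(\cdot,s)$ continues to a holomorphic $\DD$-valued function on $U\setminus\{1\}$. As $s\to1$,
\begin{equation}\label{order}
Q^{m,n}=\frac{\delta_{mn}A_m}{(s-1)^{m+1}}+O\bigl((s-1)^{-\min(m,n)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put $P=F(\g z)$, $v=\Im(\sai\g z)^s$ and $q^{i,j}=P^i\overline P^jv$. As $P$ is holomorphic with derivative $F'$, the product rule gives
$$
P^m\overline P^n\,\partial\bar\partial v=\partial\bar\partial q^{m,n}-mF'\,\bar\partial q^{m-1,n}-n\overline{F'}\,\partial q^{m,n-1}+mn|F'|^2q^{m-1,n-1}.
$$
Multiply by $4y^2$, use $4y^2\partial\bar\partial v=s(s-1)v$, and sum over $\g$. For $\Re s>1$ we obtain, as distributions,
\begin{equation}\label{pde}
\bigl(\Delta+s(s-1)\bigr)Q^{m,n}=W^{m,n}:=mn\,T_0Q^{m-1,n-1}-m\,T_1Q^{m-1,n}-n\,T_2Q^{m,n-1}.
\end{equation}

We argue by induction on $m+n$, with Lemma \ref{ops} supplying what is needed for $Q^{0,0}$. Put $k=\min(m,n)$. By the inductive hypothesis, $W^{m,n}$ is holomorphic on $U\setminus\{1\}$ with values in $L^2$. Its pole at $s=1$ has order at most $k$, because $T_1$ and $T_2$ annihilate the first term of \eqref{order}. For $\Re s>1$ the function $Q^{m,n}$ is bounded, so it lies in $\DD$ by \eqref{pde}. Now \eqref{resolvent} and Lemma \ref{ops} give
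\begin{equation}\label{rec}
Q^{m,n}=\frac{mn\av(T_0Q^{m-1,n-1})}{s(s-1)}+R(s)W^{m,n},
\end{equation}
and this provides the continuation. The second term is $O((s-1)^{-k})$. The first term vanishes if $k=0$, and otherwise it equals
$$
\frac{\delta_{mn}\,m^2A_{m-1}}{V_f\,(s-1)^{m+1}}+O\bigl((s-1)^{-k}\bigr).
$$
Since $m^2A_{m-1}=V_fA_m$, this proves \eqref{order}.
\end{proof}

Define
$$
G:=V_f\,R(1)T_01\in L^2.
$$
This real $\G$-invariant function depends only on $\G$ and $f$.

\begin{prop}\label{klf}
For every cusp $\ca$ and every $m\ge1$, the expansion \eqref{laurent} holds with
\begin{equation}\label{key}
B^{(m)}_\ca=G+V_f|F_\ca|^2+c_{\ca,m}
\end{equation}
for a real constant $c_{\ca,m}$. Moreover, \eqref{BH} holds with a function $H^{(m)}_\ca=H^*_\ca$ independent of $m$.
\end{prop}

\begin{proof}
By \eqref{order} and \eqref{pde},
$$W^{m,m}=V_fA_m(s-1)^{-m}\,T_01+O\bigl((s-1)^{1-m}\bigr).$$
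The first term in \eqref{rec} does not depend on $z$. Hence the coefficient of $(s-1)^{-m}$ in $Q^{m,m}$ is $A_m(G+c_{\ca,m})$ for some constant $c_{\ca,m}$. This constant is real because $Q^{m,m}$ is real for $s>1$.

Take $n=m$ in \eqref{EQ}. By \eqref{order}, the only term besides $Q^{m,m}$ with a pole of order at least $m$ is $m^2|F|^2Q^{m-1,m-1}$. It contributes $m^2A_{m-1}|F|^2=A_mV_f|F|^2$ to the coefficient of $(s-1)^{-m}$. This proves \eqref{laurent} and \eqref{key}.

Finally, $\Delta G=V_fT_01-1$ and $\Delta|F|^2=-T_01$. So $G+V_f|F|^2+\log y$ is harmonic on $\HH$, and equals $2\Re H^*_\ca$ for some holomorphic $H^*_\ca$.
\end{proof}

\section{Transformation laws}\label{laws}

For $p,w\in\CC$ put $L_p(w):=\bar p\,(w+p/2)$. Expanding, we find
\begin{equation}\label{L}
2\Re L_p(w)=|w+p|^2-|w|^2,\qquad L_{p+q}(w)-L_p(w+q)-L_q(w)=i\Im(p\bar q).
\end{equation}
With $p=\per\g$ we have $F_\ca(\g z)=F_\ca(z)+p$, and the last term of \eqref{Sstar} is $V_fL_p(F_\ca(z))$.

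The right sides of \eqref{S} and \eqref{Sstar} are holomorphic in $z$. By \eqref{BH}, \eqref{key}, \eqref{L} and $\Im\g z=y/|j(\g,z)|^2$, their real parts are
$$
\tfrac12\bigl(B^{(0)}_\ca(z)-B^{(0)}_\ca(\g z)\bigr)=0\qquad\text{and}\qquad\tfrac12\bigl(G(z)-G(\g z)\bigr)=0.
$$
Therefore $S_\ca(\g)$ and $S^*_\ca(\g)$ are real and independent of $z$, as claimed in section \ref{defs}.

\begin{proof}[Proof of Theorem \ref{T1}]
Put $p=\per\g$ and $q=\per\tau$.

(i) From \eqref{Sstar} for the pair $(\g\tau,z)$, subtract \eqref{Sstar} for $(\g,\tau z)$ and for $(\tau,z)$. The values of $H^*_\ca$ cancel, and \eqref{L} leaves
$$
2\pi i\bigl(S^*_\ca(\g\tau)-S^*_\ca(\g)-S^*_\ca(\tau)\bigr)=2\pi i\,\omega(\g,\tau)+iV_f\Im(p\bar q).
$$
The same subtraction in \eqref{S} gives the law for $S_\ca$.

(ii) Put $r=F_\ca(\cb)$, so that $F_\ca=F_\cb+r$. Since $G$ does not depend on the cusp, \eqref{key} gives $B^{(1)}_\ca-B^{(1)}_\cb=2V_f\Re(\bar rF_\cb)+\const$. Hence $H^*_\ca-H^*_\cb=V_f\bar rF_\cb+\const$, and \eqref{Sstar} yields
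$$
2\pi i\bigl(S^*_\ca(\g)-S^*_\cb(\g)\bigr)=-V_f\bar rp+V_f\bar pr=-2iV_f\Im(\bar rp).
$$
For the other law, note that $2i\,\partial\Im(Mz)^s=s\,j(M,z)^{-2}\Im(Mz)^{s-1}$ for $M\in\SL(2,\R)$. Summing and letting $s\to1^+$ gives $VE_{\ca,2}=2i\,\partial B^{(0)}_\ca$. By \eqref{BH}, the derivative of $H^{(0)}_\ca-H^{(0)}_\cb$ is thus $V(E_{\ca,2}-E_{\cb,2})/(2i)$. Integrating from $z$ to $\g z$ and using \eqref{S}, we get
\[
2\pi i\bigl(S_\ca(\g)-S_\cb(\g)\bigr)=\frac V{4\pi}\langle\g,E_{\ca,2}-E_{\cb,2}\rangle.\qedhere
\]
\end{proof}

The third-order relations of \cite[Proposition 3]{JOS} follow at once. From part (i) for $(\g_1\g_2,\g_3)$, subtract part (i) for $(\g_1,\g_3)$ and for $(\g_2,\g_3)$; the period terms cancel.

\section{Theta functions and rationality}\label{rat}

\subsection{The difference of the two symbols in genus one}

Suppose that the compactification $X$ of $\G\backslash\HH$ has genus one. By the Abel--Jacobi theorem, the periods $\per\g$ form a lattice $\Lambda$, and $F=F_\ca$ induces an isomorphism $X\to\CC/\Lambda$ that sends $\ca$ to $0$. The area of $\CC/\Lambda$ is therefore $\int_{\G\backslash\HH}|F'|^2\,dx\,dy=4\pi^2\|f\|^2$. So
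\begin{equation}\label{kappa}
V_f=\frac{\kappa V}{4\pi}\qquad\text{for}\qquad\kappa:=\frac{\pi}{\operatorname{area}(\CC/\Lambda)}.
\end{equation}

We recall the Weierstrass function $\sigma_\Lambda$; see \cite[Chapter I, \S5]{Si}. It is entire, its zeros are simple and lie exactly on $\Lambda$, and
$$\sigma_\Lambda(w+p)=\pm e^{\xi(p)(w+p/2)}\sigma_\Lambda(w)\qquad(p\in\Lambda),$$
with the plus sign exactly when $p\in2\Lambda$. The quasi-period map $\xi$ is additive, so $\xi(p)=\alpha p+\beta\bar p$ for some $\alpha,\beta\in\CC$. For a basis of $\Lambda$ with $\Im(p_1\bar p_2)>0$, Legendre's relation reads $p_1\xi(p_2)-p_2\xi(p_1)=2\pi i$, which says that $\beta=\kappa$. Hence $\vartheta(w):=e^{-\alpha w^2/2}\sigma_\Lambda(w)$ satisfies
\begin{equation}\label{theta}
\vartheta(w+p)=\pm e^{\kappa L_p(w)}\vartheta(w),
\end{equation}
with the same sign. By \eqref{L}, the function $g(w):=\log|\vartheta(w)|-\kappa|w|^2/2$ is $\Lambda$-periodic. Up to normalization, it is the classical Green function of the torus.

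\begin{proof}[Proof of Theorem \ref{T3}]
The only point of $X$ sent to $0$ by $F$ is the cusp $\ca$. So $\vartheta(F(z))$ has no zeros in $\HH$, and it has a holomorphic logarithm $\ell(z)$. Consider the harmonic function
$$
u:=2\Re\Bigl(H^*_\ca-H^{(0)}_\ca-\frac V{4\pi}\,\ell\Bigr).
$$
By \eqref{BH}, \eqref{key} and \eqref{kappa},
$$
u=G-\Bigl(B^{(0)}_\ca+\frac V{2\pi}\,g\circ F\Bigr)+\const,
$$
so $u$ is $\G$-invariant. At a cusp $\cb$, the function $\vartheta(F(\sigb z))$ vanishes to order exactly $\delta_{\ca\cb}$ in the local coordinate $e^{2\pi iz}$. Thus $g(F(\sigb z))=-2\pi\delta_{\ca\cb}y+O(1)$. By \eqref{B0}, the expression in parentheses is $-\log y+O(1)$ at every cusp, and so it lies in $L^2$. Since $G\in L^2$ as well, $u$ is constant by \eqref{liouville}. Therefore
\begin{equation}\label{compare}
H^*_\ca=H^{(0)}_\ca+\frac V{4\pi}\,\ell+\const.
\end{equation}

Let $p=\per\g$. Taking logarithms in \eqref{theta} gives
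$$\ell(\g z)-\ell(z)=\kappa L_p(F(z))+\pi i\nu$$
for an integer $\nu$, which is even exactly when $p\in2\Lambda$. Subtract \eqref{Sstar} from \eqref{S} and use \eqref{compare} and \eqref{kappa}:
\[
2\pi i\bigl(S_\ca(\g)-S^*_\ca(\g)\bigr)=\frac V{4\pi}\bigl(\kappa L_p(F(z))+\pi i\nu\bigr)-V_fL_p(F(z))=\frac{iV\nu}{4}.
\]
So the number in the theorem is $\nu$.
\end{proof}

\subsection{Rationality on $\G_0(N)$}

It remains to treat the ordinary symbol. In the next lemma the genus is arbitrary.

\begin{lemma}\label{unit}
Let $h$ be a holomorphic modular form for $\G$ of even weight $k>0$, with no zeros in $\HH$ or at cusps inequivalent to $\ca$. Then $kS_\ca(\g)\in\Z$ for all $\g\in\G$.
\end{lemma}

\begin{proof}
By the valence formula $h$ has $kV/(4\pi)$ zeros, and they are all at $\ca$. So \eqref{B0} shows that the invariant harmonic function $B^{(0)}_\ca+\log(y|h|^{2/k})$ is bounded, and hence constant. Thus $H^{(0)}_\ca=-\frac1k\log h+\const$ for a holomorphic branch of $\log h$. Now \eqref{S} gives
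\[
2\pi ik\,S_\ca(\g)=\log h(\g z)-\log h(z)-k\log j(\g,z)\in2\pi i\Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $V/\pi=[\SL(2,\Z):\G_0(N)]/3$ is rational. By Theorem \ref{T3}, it suffices to find a form as in Lemma \ref{unit}. With $\mu$ the M\"obius function, let
$$
h(z):=\prod_{d\mid N}\eta(dz)^{24\,d\,\mu(N/d)}.
$$
This has neither zeros nor poles in $\HH$, and it transforms under $\G_0(N)$ with weight $k=12\sum_{d\mid N}d\,\mu(N/d)=12\varphi(N)$. At a cusp $a/c$ in lowest terms, the order of $\eta(dz)^{24}$ is $(c,d)^2/d$ times the width of the cusp. So the order of $h$ is the width times
$$
\sum_{d\mid N}\mu(N/d)\,(c,d)^2=\prod_{p^e\|N}\bigl((c,p^e)^2-(c,p^{e-1})^2\bigr).
$$
This is positive if $N\mid c$, that is, if $a/c$ is equivalent to $\infty$. Otherwise it is zero. Hence $h$ serves for the cusp $\infty$.

Put $w=N/v$ and choose integers $b,d$ with $wd-vb=1$. The Atkin--Lehner matrix $M=w^{-1/2}\ms wbN{wd}$ normalizes $\G_0(N)$ and sends $\infty$ to $1/v$. So $j(M^{-1},z)^{-k}h(M^{-1}z)$ serves for every cusp equivalent to $1/v$. This proves rationality.

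For $N=11$, the weight $2$ cusp form $\eta(z)^2\eta(11z)^2$ has a simple zero at each of the two cusps and no other zeros. Dividing $\eta(11z)^{24}$ and $\eta(z)^{24}$ by it gives forms of weight $10$ that serve for $\infty$ and $0$, respectively. Thus $S_\infty$ and $S_0$ take values in $\frac1{10}\Z$. Since $V/(8\pi)=1/2$, so do $S^*_\infty$ and $S^*_0$.
\end{proof}

\begin{remark}
The restriction on the cusp can be removed by using the Manin--Drinfeld theorem \cite{Dr}. It states that, for a congruence subgroup of $\SL(2,\Z)$, every divisor of degree zero supported on the cusps has a positive multiple that is principal. If $n$ is the degree of $\operatorname{div}(\eta^{24})$, we may therefore write $r(\operatorname{div}(\eta^{24})-n[\ca])=\operatorname{div}(\psi)$ with $r\ge1$, and Lemma \ref{unit} applies to $\eta^{24r}/\psi$. So $S_\ca$ is rational; compare Burrin \cite{Bu}. By Theorem \ref{T3}, $S^*_\ca$ is rational at every cusp of every congruence subgroup of genus one.
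\end{remark}

\section{Examples}\label{examples}

\subsection{The group $\G_0(11)$}

The hyperbolic generators used in \cite[Section 7.1]{JOS} are $A=\ms{-7}{-1}{22}{3}$ and $B=\ms{4}{1}{-33}{-8}$, with $S_\infty(A)=-2/5$ and $S_\infty(B)=2/5$. Their periods form a basis of $\Lambda$, so the integer in Theorem \ref{T3} is odd for both. Hence
$$
S^*_\infty(A)\equiv\tfrac1{10},\qquad S^*_\infty(B)\equiv\tfrac9{10}\pmod1.
$$
These values appear with the opposite sign in \cite[Theorem 7.2]{JOS}. The computation there substitutes $L(1,f)$ for $F_0(\infty)=-L(1,f)$, and it agrees with ours once that sign is restored.

\subsection{The group $\G_0(37)^+$}

This group is generated by $\G_0(37)$ and the involution $z\mapsto-1/(37z)$. It has genus one, a single cusp and covolume $19\pi/3$. The rationality of its higher-order symbol was left undecided in \cite[Section 7.2]{JOS}. Lemma \ref{unit} applies to the weight $24$ form $\eta(z)^{24}\eta(37z)^{24}$, and $V/(8\pi)=19/24$. Theorem \ref{T3} therefore gives
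$$
24\,S^*_\infty(\g)\in\Z\qquad\text{for all }\g\in\G_0(37)^+.
$$

\end{document}
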